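\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,array,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\Ca}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SP}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathsf{G}_2}
\newcommand{\F}{\mathsf{F}_4}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\J}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

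\title{Infinitesimally polar actions and geodesic symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gorodski--Kollross classification of infinitesimally polar actions on compact rank one symmetric spaces, with a correction in the quaternionic case. On the Cayley plane the proof uses neither lists of maximal subgroups nor the classification of polar representations.
\end{abstract}

\maketitle

\section{Introduction and Results}

The orbit space of a compact group of isometries need not be a Riemannian orbifold, that is, locally a quotient of a Riemannian manifold by a finite isometry group. Lytchak and Thorbergsson~\cite{LT} proved that it is one precisely when the action is \emph{infinitesimally polar}, in the sense that every slice representation is polar. Here an action is \emph{polar} if it has a \emph{section}: a complete connected immersed submanifold which intersects each orbit and is perpendicular to the orbits at all of its points. Polarity implies infinitesimal polarity~\cite{PT}. Two actions are \emph{orbit equivalent} if some isometry carries the orbits of one onto those of the other.

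On spheres, and hence on real projective spaces, the infinitesimally polar actions were determined by Gorodski and Lytchak~\cite{GL}. Gorodski and Kollross~\cite{GK} treated the other compact rank one symmetric spaces, and in doing so completed the list of polar actions of Podest\`a and Thorbergsson~\cite{PTh}. This note gives a simpler proof of their theorem, which we state with two rows added.

\begin{thm}\label{main}
Consider an effective isometric action of a compact connected Lie group on $M$.
\begin{enumerate}
\item[(a)] For $M=\C P^m$, it is infinitesimally polar exactly when it is polar or orbit equivalent to the action induced by a representation in Table~1.
\item[(b)] For $M=\Q P^m$ with $m>1$, the same holds with Table~2.
\item[(c)] For $M=\Ca P^2$, it is infinitesimally polar exactly when it is polar. Apart from $\{1\}$ and $\F$, the groups acting in this way are, up to conjugacy in $\F$, those in Table~3.
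\end{enumerate}
\end{thm}

{\setlength{\extrarowheight}{0.1cm}
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Group}&\text{Representation}&\text{Conditions}&m&\text{Orbit space}\\ \hline
\SO(2)\times\Spin(9)&\R^2\otimes_\R\R^{16}&-&15&S^2_{+++}(\frac12)\\
\U(2)\times\SP(n)&\C^2\otimes_\C\C^{2n}&n\ge2&4n-1&S^2_{+++}(\frac12)\\
\U(n)&\C^n\oplus\C^n&n\ge2&2n-1&S^3_{+}(\frac12)\\
\T^2\times\SU(n)&\C^n\oplus\C^n&n\ge2&2n-1&S^2_{++}(\frac12)\\
\dagger\ \ \T^2\times\SU(n)&\C^n\oplus(\C^n)^*&n\ge3&2n-1&S^2_{++}(\frac12)\\
\U(1)\times\SP(n)&\C^{2n}\oplus\C^{2n}&n\ge2&4n-1&S^4_{++}(\frac12)\\
\T^2\times\SP(n)&\C^{2n}\oplus\C^{2n}&n\ge2&4n-1&S^3_{+++}(\frac12)\\ \hline
\end{array}
\]
\begin{center}\textsc{Table 1}\end{center}
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Group}&\text{Representation}&\text{Conditions}&m&\text{Orbit space}\\ \hline
\SP(n)\times\SP(1)&\Q^n\oplus\Q^n&n\ge2&2n-1&S^3_{++}(\frac12)\\
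\dagger\ \ \SO(2)\times\SP(n)\times\SP(1)&\R^2\otimes_\R\Q^n&n\ge2&2n-1&S^2_{+++}(\frac12)\\ \hline
\end{array}
\]
\begin{center}\textsc{Table 2}\end{center}
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Group}&\text{Cohomogeneity}&\text{Type}&\text{Multiplicities}\\ \hline
\Spin(9)&1&\tilde{\mathsf A}_1&15,7\\
\SP(3)\cdot\SP(1),\ \ \SP(3)\cdot\U(1),\ \ \SP(3)&1&\tilde{\mathsf A}_1&7,4\\
\Spin(8)&2&\mathsf A_1\times\mathsf A_1\times\mathsf A_1&7,7,7\\
\Spin(7)\cdot\SO(2)&2&\mathsf A_1\times\mathsf C_2&7,6,1\\
\SU(4)\cdot\SU(2)&2&\mathsf A_1\times\mathsf C_2&7,5,2\\
\SU(3)\cdot\SU(3)&2&\mathsf C_3&2,2,3\\
\SO(3)\cdot\G&2&\mathsf C_3&1,1,5\\ \hline
\end{array}
\]
\begin{center}\textsc{Table 3}\end{center}}
\medskip

The symbol $S^k(\frac12)$ with $r$ plus signs denotes the sphere of radius $\frac12$ divided by $r$ commuting reflections. The type in Table~3 is that of the Coxeter group on the universal cover of a section. The multiplicity of a wall is the dimension of the unit normal sphere of the corresponding stratum of $M$, or equivalently the drop in orbit dimension along the wall.

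The rows marked $\dagger$ are not in~\cite{GK}. The one in Table~1 records a second complex structure on a real representation listed there. The one in Table~2 is an omission, and part~(b) is false without it. Both are discussed in Section~\ref{addendum}.

Nearly all of the proof in~\cite{GK} is devoted to part~(c). It descends through the maximal subgroups of $\F$, $\Spin(9)$, $\Spin(8)$ and $\SP(3)$, using~\cite{Dy}. Each candidate is tested against the classification of polar representations~\cite{D,EH} and a theorem of Kollross and Podest\`a~\cite{KP}, and the surviving actions are shown to be polar one at a time.

Our proof of~(c) uses none of these results. A count of involutions in a maximal torus shows that every closed subgroup of $\F$ of rank at least three contains a geodesic symmetry of $\Ca P^2$, and therefore has a totally geodesic orbit. A dimension estimate handles smaller ranks. Two short computations with Clifford multiplication then determine the group, and a single surface serves as a section for all five actions of cohomogeneity two. Besides the basic geometry of $\Ca P^2$, we need only the list of transitive groups on spheres and the dimensions of a few small representations. For parts~(a) and~(b) we claim no simplification: as in~\cite{GK}, they are deduced from the classification on spheres~\cite{GL,S}.

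That all the examples have a totally geodesic orbit was observed in~\cite{GK} after the classification, and our section is congruent to the one written down there for $\SO(3)\cdot\G$. Kollross~\cite{K} classified the polar actions on the Cayley hyperbolic plane that preserve a totally geodesic subspace. The closest recent work is that of Dom\'inguez-V\'azquez, Mendes and Radeschi~\cite{DMR} and of Wiesendorf~\cite{Wi} on polar foliations of $\Ca P^2$. They also proceed through a totally geodesic leaf, which they find from focal data. They do not assume homogeneity, but they do assume that sections exist, which for us is part of the conclusion. The link between involutions and geodesic symmetries goes back to Chen and Nagano~\cite{CN}, and we use Clifford systems in the manner of~\cite{FKM}. Lemma~\ref{roots} is a variant of the dimension counts at boundary points in~\cite{GL0}. Projecting Killing fields to a prospective section is a standard device, see~\cite{DK}.

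\section{Actions on classical projective spaces}

By~\cite{MS,B}, the closed connected linear groups that are transitive on the unit sphere are
\begin{equation}\label{spheres}
\SO(n);\quad \SU(n),\ \U(n);\quad \SP(n),\ \SP(n)\cdot\U(1),\ \SP(n)\cdot\SP(1);\quad \G;\quad\Spin(7);\quad\Spin(9),
\end{equation}
acting on $\R^n$, $\C^n$, $\Q^n$, $\R^7$, $\R^8$ and $\R^{16}$, respectively. The following results are used in this section only.

\begin{thm}\label{known}
Let $H\subset\SO(V)$ be closed, connected and of rank at least two. Suppose that its action on the unit sphere is infinitesimally polar but not polar.
\begin{enumerate}
\item[(i)] \cite[Thms.~1.3 and~1.4]{GL} Either $V$ has cohomogeneity three, or $V$ is the sum of two invariant subspaces of cohomogeneity one.
\item[(ii)] \cite[Table~II]{S}, see also \cite{GOT}. If $V$ is irreducible of cohomogeneity three, then the representation is one of the following, where $n\ge2$:
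\[
(\SO(2)\times\Spin(9),\R^2\otimes_\R\R^{16}),\quad
(\U(2)\times\SP(n),\C^2\otimes_\C\C^{2n}),\quad
(\SU(2)\times\SP(n),S^3\C^2\otimes_\Q\Q^n).
\]
\end{enumerate}
\end{thm}

Let $G$ act on $\K P^m$, where $\K=\C$ or $\Q$, and put $V=\K^{m+1}$. Let $H$ be the preimage of $G$ in $\U(m+1)$ or $\SP(m+1)\cdot\SP(1)$. It is connected and contains the unit scalars as a normal subgroup. The action of $H$ on the unit sphere has the same orbit space as the action of $G$, so by~\cite{LT} one is infinitesimally polar if and only if the other is. A section for $H$ is perpendicular to the Hopf fibres, and therefore projects to a section for $G$.

Suppose that $G$ is infinitesimally polar but not polar. Then $G\ne\{1\}$, so Theorem~\ref{known} applies to~$H$. Also $m\ge2$, since every action on $\C P^1$ is polar.

\subsection{Irreducible representations}
These occur in Theorem~\ref{known}(ii). For $\K=\C$ the group needs a central circle, which leaves the first two rows of Table~1. For $\K=\Q$ it needs a normal subgroup $\SP(1)$ acting by quaternionic scalars. The only such subgroup is $\SU(2)\subset\U(2)$ in the second representation. Since $\C^2\otimes_\C\C^{2n}$ is the complexification of the $\SP(1)\times\SP(n)$-module $\Q^n$, this gives the second row of Table~2.

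\subsection{Reducible representations}
We claim that $V=V_1\oplus V_2$ with both summands of cohomogeneity one. Otherwise $V$ has cohomogeneity three and its summands have cohomogeneities one and two. The principal orbits are then products of orbits in the summands. As representations of cohomogeneity at most two are polar, $V$ would be polar.

The $V_i$ are $\K$-subspaces, and we may assume $\dim_\K V_1\ge2$. By~\eqref{spheres}, $H$ has a simple normal subgroup $S$ which acts $\K$-linearly on $V_1$ as the standard $\SU(n)$ or $\SP(n)$, with $n\ge2$. Only $\SP(n)$ occurs if $\K=\Q$. If $S$ were trivial on $V_2$, the orbits would be products of spheres and $V$ would be polar. Hence, by~\eqref{spheres} again, $V_2$ is the standard $S$-module or its dual.

By Schur's lemma, $H=S\cdot\SP(1)$ if $\K=\Q$, and $H=S\cdot\U(1)$ or $S\cdot\T^2$ if $\K=\C$. On $\C^n\oplus(\C^n)^*$ with $n\ge3$, the last two groups have the same orbits, namely the level sets of $(x,y)\mapsto(|x|,|y|,|y(x)|)$. We have obtained exactly the remaining rows of Tables~1 and~2.

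\subsection{Orbit spaces}
The orbit spaces of dimension at least three in the tables are given in~\cite[Thm.~1.3]{GL}, as is the quotient $S^3_{++}(\frac12)$ for $\Spin(9)$ on $\R^{16}\oplus\R^{16}$. As real representations, the other rows arise by adjoining a commuting circle to $\Spin(9)$, $\SP(n)\cdot\SP(1)$ or $\U(n)$ acting on pairs of vectors. The circle changes the Gram matrix of a generic pair, so it acts nontrivially on $S^3_{++}(\frac12)$ or $S^3_+(\frac12)$. It must do so by rotating a $2$-plane, and the quotient is $S^2_{+++}(\frac12)$ or $S^2_{++}(\frac12)$, respectively. All these spaces are orbifolds, so all the listed actions are infinitesimally polar. This proves~(a) and~(b).

\section{Actions on the Cayley projective plane}

The classification uses polarity only through the following lemma.

\begin{lem}\label{polar}
Let a compact group $H$ act linearly and polarly on $V$. Let $v\in V$ and let $u,w\in\nu_v:=(\Lh v)^\perp$. If $w\perp\Lh_vu$, then $w\perp\Lh u$.
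\end{lem}

\begin{proof}
A section through a point is also a section of the slice representation at that point~\cite{PT}. Take a section $\Sigma$ through $v$. After moving it by $H_v$, we have $u\in\Sigma$. The vector $w$ lies in the slice of $(H_v,\nu_v)$ at $u$, so after moving $\Sigma$ by $H_v\cap H_u$ we also have $w\in\Sigma$. Now use $\Sigma\perp\Lh u$.
\end{proof}

Let $\J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\Ca$, with product $\circ$ and automorphism group $\F$. We regard $M=\Ca P^2$ as the set of idempotents of trace one. Write $e_1,e_2,e_3$ for the diagonal ones, $\Ca_{ij}$ for the off-diagonal summands of $\J$, and $s_p\in\F$ for the geodesic symmetry at $p$. For $\K=\R,\C,\Q$, let $\J_\K$ consist of the matrices with entries in $\K$, and put $\K P^2=M\cap\J_\K$. We recall four classical facts; see~\cite[Ch.~14]{H} and~\cite[Ch.~2]{Y}, and~\cite{Wo} for the totally geodesic submanifolds.

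\smallskip
(F1) Every element of $\J$ is $\F$-conjugate to a real diagonal matrix. A nonzero element of the $26$-dimensional traceless part $\J^0$ has a simple eigenvalue, whose spectral idempotent is a point of $M$. So a group fixing a nonzero vector of $\J^0$ has a fixed point in $M$.

\smallskip
(F2) Let $\R^9=\R(e_2-e_3)\oplus\Ca_{23}$, with $e_2-e_3$ of length one. We identify $x\in\R^9$ with the symmetric operator $v\mapsto2x\circ v$ on $\R^{16}=T_{e_1}M=\Ca_{12}\oplus\Ca_{13}$. Then $xy+yx=2\ip xy$. For a subspace $W\subset\R^9$, the products of two unit vectors of $W$ generate a group $\Spin(W)$. The isotropy group at $e_1$ is $\Spin(9)=\Spin(\R^9)$, and it acts on $\R^9$ by conjugation. The points $\frac12(e_2+e_3+x)$ with $|x|=1$ form the projective line with pole $e_1$. The symmetry at such a point fixes $e_1$ and has differential $-x$ there.

Let $E_\pm(x)$ be the $\pm1$-eigenspaces of a unit vector $x$. Vectors orthogonal to $x$ interchange them, so
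\begin{equation}\label{hopf}
\ip{yv}{v}=\pm\ip yx\,|v|^2\qquad\text{for } v\in E_\pm(x),\ y\in\R^9.
\end{equation}
In particular, the stabilizer of a nonzero $v\in E_\pm(x)$ fixes $x$.

\smallskip
(F3) The subgroup fixing $e_1,e_2,e_3$ is $\Spin(8)$. It contains a maximal torus $\T^4$ of $\F$, its centre is $\{1,s_{e_1},s_{e_2},s_{e_3}\}$, and it is transitive on $S^7\times S^7\subset\Ca_{12}\oplus\Ca_{13}$. There are two conjugacy classes of involutions in $\F$. The symmetries have a $(-1)$-eigenspace of dimension $16$ in $\J$, and the others have one of dimension~$12$.

\smallskip
(F4) A closed connected totally geodesic proper submanifold of $M$ is a point, a great sphere in a projective line (possibly the whole line), or congruent to $\R P^2$, $\C P^2$ or $\Q P^2$. The pointwise stabilizer $Z_\K$ of $\K P^2$ consists of the automorphisms of $\Ca$ fixing $\K$, applied entrywise. The transvections $s_ps_q$ with $p,q\in\K P^2$ generate a connected group $L_\K$, which commutes with $Z_\K$ and covers the connected isometry group of $\K P^2$. So the connected stabilizer of $\K P^2$ is
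\[
L_\K\cdot Z_\K=\SO(3)\cdot\G,\quad\SU(3)\cdot\SU(3),\quad\SP(3)\cdot\SP(1)\qquad\text{for }\K=\R,\C,\Q.
\]

\smallskip
In subsections \ref{orbits}--\ref{spin9}, $G$ is a closed connected subgroup of $\F$, different from $\{1\}$ and $\F$, whose action on $M$ is infinitesimally polar.

\subsection{Totally geodesic orbits}\label{orbits}

\begin{lem}\label{roots}
There are a nonzero $X\in\Lg$ and a component $N$ of its zero set in $M$ such that
\[
8\le\codim N\le\rk(\ad X)+2,
\]
where $\ad X$ acts on $\Lg$. In particular, $G$ has at least six roots.
\end{lem}

\begin{proof}
Since $\chi(M)\neq0$, every Killing field has a zero. Choose $q$ so that $\Lh=\Lg_q$ has the least possible positive dimension. Take $0\ne X\in\Lh$ and let $N$ be the component through $q$. Then $\codim N$ is the rank of $X$ on $T_qM$, and it is at least $8$ by~(F4).

Let $U$ be the orthogonal complement, in the slice at $q$, of the vectors annihilated by $\Lh$. If $U=0$, then $\codim N$ is the rank of $\ad X$ on $\Lg/\Lh$, and we are done. Otherwise $\Lh_v=0$ for all nonzero $v\in U$, by minimality and the slice theorem. It follows that $\Lh$ has rank one, because the kernel of a weight annihilates a nonzero vector.

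Let $0\ne v\in U$ and let $u\in U$ be orthogonal to $\Lh v$. Lemma~\ref{polar} gives $\Lh u\subset\Lh v$. The endomorphism $Yv\mapsto Yu$ of $\Lh v$ is symmetric, since $\ip{Yu}{Y'v}-\ip{Y'u}{Yv}=-\ip u{[Y,Y']v}=0$. So $Y(u-\lambda v)=0$ for some $Y\ne0$ and $\lambda\in\R$, whence $u=\lambda v$. Thus $\dim U=\dim\Lh+1$, and
\[
\codim N=\rk(\ad X)-(\dim\Lh-1)+\dim U=\rk(\ad X)+2.\qedhere
\]
\end{proof}

\begin{prop}\label{dichotomy}
Up to conjugacy, either $G$ fixes $e_1$, or $L_\K\subset G\subset L_\K\cdot Z_\K$ for some $\K\in\{\R,\C,\Q\}$.
\end{prop}

\begin{proof}
Assume that $G$ has no fixed point, so that $\J^0$ has no trivial summand by~(F1). We first show that $G$ contains a symmetry.

If $G$ has rank at least three, conjugate its maximal torus into $\T^4$. The elements of order at most two in $\T^4$ form a group $\Z_2^4$, and $G$ contains a subgroup $\Z_2^3$ of it. This subgroup meets the centre $\Z_2^2$ of $\Spin(8)$ nontrivially, so $G$ contains some $s_{e_i}$.

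If $G$ has rank at most two, then by Lemma~\ref{roots} it is locally isomorphic to $\G$, $\Spin(5)$ or $\SU(3)$.
\begin{itemize}
\item The nontrivial irreducible real representations of $\G$ of dimension at most $26$ have dimensions $7$ and $14$. As $7\nmid26$, this case does not occur.
\item For $\Spin(5)$ the dimensions are $5$, $8$, $10$ and $14$, and the centre acts nontrivially only in dimension $8$. The only ways to obtain $26$ are $8+8+10$ and $8+8+5+5$. So the central involution is a symmetry, by~(F3).
\item For $\SU(3)$, the element $X$ of Lemma~\ref{roots} is regular and $\dim N=8$. The pointwise stabilizer of a line is finite by~(F2), so we may assume $N=\Q P^2$. Then $X$ is tangent to $Z_\Q$, which acts on $\J_\Q^\perp$ as $\SP(1)$ acts on $\Q^3$. Hence $X$ has just three eigenvalues on $\J^0\otimes\C$. On the irreducible module of highest weight $(a,b)$ a regular element has at least $2(a+b)+1$ eigenvalues, since the lowest weight is reached from the highest by subtracting $2(a+b)$ simple roots one at a time. So every summand of $\J^0\otimes\C$ has dimension three. As $3\nmid26$, this case does not occur.
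\end{itemize}

Now let $s_p\in G$ and $P=Gp$. The symmetry $s_p$ preserves $P$ and acts as $-1$ on $T_pM$, so the second fundamental form of $P$ vanishes at $p$. By homogeneity $P$ is totally geodesic, and by conjugation $G$ contains the symmetries at all points of $P$. Since the symmetries of $M$ generate $\F$, we have $P\ne M$. A great sphere of positive dimension lies in only one line, whose pole would be fixed by $G$. By~(F4), $P$ is therefore congruent to some $\K P^2$, and the inclusions follow.
\end{proof}

\subsection{The stabilizers of subplanes and their subgroups}\label{subplanes}

\begin{lem}\label{transitive}
Let $W\subset\R^9$ have dimension at least two, and let $V\subset\R^{16}$ be invariant under the operators in $W$. Let $H\subset\Spin(9)$ be a closed subgroup which contains $\Spin(W)$, preserves $W$ and $V$, and is polar on $V$. Then, for each unit vector $x\in W$, the group $H_x$ is transitive on the unit sphere of $V_+=V\cap E_+(x)$.
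\end{lem}

\begin{proof}
Put $V_-=V\cap E_-(x)$ and $W'=W\cap x^\perp$, so that $\Lh=\Lh_x\oplus W'x$. For a unit vector $v\in V_+$ we get $\Lh v=\Lh_xv\oplus W'v$, with the first summand in $V_+$ and the second in $V_-$.

Let $u\in V_+$ be orthogonal to $\Lh_xv$, and let $w\in V_-$ be orthogonal to $W'v$. Both lie in $\nu_v$. Since $\Lh_v\subset\Lh_x$, the space $\Lh_vu$ lies in $V_+$ and is orthogonal to $w$. Lemma~\ref{polar} gives $w\perp\Lh u$, and in particular $w\perp W'u$. As $w$ was arbitrary, $W'u\subset W'v$.

Choose a unit vector $y\in W'$ and write $yu=y'v$ with $y'\in W'$. Then $u=yy'v\in\R v+\Lh_xv$, because $yy'-\ip y{y'}\in\Lh_x$. Hence $u\in\R v$, and the orbits of $H_x$ in the unit sphere of $V_+$ are open. As $-1\in H_x$, there is only one orbit.
\end{proof}

Suppose that $L_\K\subset G\subset L_\K\cdot Z_\K$, so that $G=L_\K\cdot Z$ with $Z\subset Z_\K$ connected. If $\K=\Q$, then $Z$ is $\{1\}$, $\U(1)$ or $\SP(1)$, and $G$ is in Table~3.

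Otherwise apply Lemma~\ref{transitive} with
\[
H=G_{e_1},\qquad W=W_\K:=\R^9\cap\J_\K,\qquad V=\nu_{e_1}(\K P^2),\qquad x=e_2-e_3.
\]
Here $\Spin(W_\K)\subset L_\K$ by~(F2), and $V_+=\K^\perp\subset\Ca_{12}$. The group $H_x$ fixes $e_1,e_2,e_3$, so its identity component is the product of $Z$ and a torus of $L_\K$, possibly trivial. It is transitive on $S^6$ if $\K=\R$, and on $S^5$ if $\K=\C$. By~\eqref{spheres}, $Z=\G$ or $Z=\SU(3)$, respectively. Thus $G=\SO(3)\cdot\G$ or $G=\SU(3)\cdot\SU(3)$.

\subsection{$\Spin(9)$ and its subgroups}\label{spin9}

\begin{lem}\label{line}
If $G$ fixes $e_1$, then it acts on $S^8\subset\R^9$ with cohomogeneity at most one.
\end{lem}

\begin{proof}
Suppose not. Choose $x\in S^8$ on a principal orbit, and orthonormal vectors $y,z\in T_xS^8$ normal to that orbit. They are fixed by $G_x$. The operator $\omega=xyz$ is invertible and skew-symmetric. It commutes with $x,y,z$ and anticommutes with the vectors orthogonal to them. In particular it anticommutes with $[X,x]$ for every $X\in\Lg$.

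Let $0\ne v\in E_\pm(x)$ and $X\in\Lg$. By~\eqref{hopf},
\[
-2\ip{Xv}{yv}=\ip{[X,y]v}{v}=\pm\ip{[X,y]}x\,|v|^2=\mp\ip y{[X,x]}\,|v|^2=0.
\]
So $yv\in\nu_v$, and likewise $zv\in\nu_v$. Both vectors are fixed by $G_v$, because $G_v\subset G_x$. The slice representation at $e_1$ is all of $\R^{16}$, so Lemma~\ref{polar} gives $\ip{Xyv}{zv}=0$. Since $zv=\pm\omega yv$, this says that $\ip{Xw}{\omega w}=0$ for all $w\in E_+(x)\cup E_-(x)$.

Thus the quadratic form of the symmetric operator $Q=X\omega+\omega X$ vanishes on both eigenspaces of~$x$. But $[Q,x]=[X,x]\omega+\omega[X,x]=0$, so $Q$ preserves these eigenspaces, and $Q=0$. Every element of $\Lg$ therefore anticommutes with $\omega$. A bracket of two elements of $\Lg$ then also commutes with $\omega$, and must vanish. So $G$ is abelian, contrary to Lemma~\ref{roots}.
\end{proof}

Suppose that $G$ fixes $e_1$. By Lemma~\ref{line}, $\dim G\ge7$. Weyl's dimension formula shows that the only connected irreducible proper subgroups of $\SO(9)$ are $\SO(3)$ and $\SO(3)\times\SO(3)$. So if $G$ is irreducible on $\R^9$, then $G=\Spin(9)$.

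Otherwise $G$ preserves a subspace $W\subset\R^9$ of dimension $k$ with $1\le k\le4$. We use the following consequence of~\eqref{spheres}:
\begin{equation}\label{seven}
\text{the Lie algebra of a group transitive on $S^7$ has an ideal $\so(n)$ with $5\le n\le8$.}
\end{equation}

\subsubsection{The case $k=1$}
We may assume $G\subset\Spin(8)$. Lemma~\ref{line}, applied at each of the three fixed points $e_i$, shows that $G$ is transitive on the unit sphere of each $\Ca_{ij}$. For a unit vector $v\in\Ca_{12}$ we have $\Ca_{13}\subset\nu_v$, so Lemma~\ref{polar} gives $\Lg_vu=\Lg u$ for all $u\in\Ca_{13}$. Hence \eqref{seven} applies to $G_v$. On the other hand, $G_v$ is an isotropy group of the transitive action on $S^7\subset\Ca_{12}$. For the groups in~\eqref{spheres} other than $\SO(8)$, this isotropy group is $\G$ or lies in $\U(3)$ or $\SP(1)\cdot\SP(1)$, and has no such ideal. Therefore $G=\Spin(8)$.

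\subsubsection{The cases $k=2,3,4$}
By Lemma~\ref{line}, $G$ is transitive on the unit spheres of $W$ and $W^\perp$. By~\eqref{spheres}, the projection $\Lg'$ of $\Lg$ to $\so(W^\perp)$ is one of
\[
\so(7),\ \Lg_2\quad(k=2);\qquad\so(6),\ \mathfrak u(3),\ \mathfrak{su}(3)\quad(k=3);\qquad\so(5)\quad(k=4).
\]
The projection $\Lg''$ to $\so(W)$ is all of $\so(k)$ for $k=2,3$. In no case do $\Lg'$ and $\Lg''$ have a common nonzero quotient, so $\Lg=\Lg''\oplus\Lg'$.

For $k=4$, apply Lemma~\ref{transitive} to $W^\perp$ and $V=\R^{16}$. Since $\Lg_x\subset\so(4)\oplus\so(4)$, this contradicts~\eqref{seven}. For $k=2,3$, apply it to $W$ and $V=\R^{16}$. Now $\Lg_x=\so(k-1)\oplus\Lg'$, and \eqref{seven} forces $\Lg'=\so(9-k)$. So $G=\Spin(W^\perp)\cdot\Spin(W)$, which is $\Spin(7)\cdot\SO(2)$ or $\SU(4)\cdot\SU(2)$.

\subsection{Polarity and multiplicities}
We have shown that $G$ is conjugate to a group in Table~3. It remains to prove that these groups act polarly, with the stated types and multiplicities. Choose unit octonions $j\in\Q\cap\C^\perp$ and $l\in\Q^\perp$. Then $j$, $l$ and $jl$ are orthogonal to~$\C$.

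\subsubsection{Cohomogeneity one}
Such actions are polar, with a normal geodesic as section. The orbits of $\Spin(9)$ are the point $e_1$, the distance spheres about it, and the line with pole $e_1$. So the multiplicities are $15$ and~$7$.

The three groups containing $\SP(3)$ have $\Q P^2$ as an orbit. Their subgroup $\Spin(W_\Q)=\SP(2)$ is transitive on its unit normal sphere $S^7$ at $e_1$. So their orbits are the tubes about $\Q P^2$, and one multiplicity is~$7$.

Let $\pi$ be the orthogonal projection onto $\J_\Q$. The eigenvalues of $\pi(q)$ depend only on the orbit of $q$. The geodesic $\gamma(t)=\xi\xi^*$, where $\xi$ is the column $(\cos t,\,l\sin t,\,0)$, meets $\Q P^2$ orthogonally at $t=0$ and $t=\frac\pi2$. So $\gamma(t)$ and $\gamma(\frac\pi2-t)$ lie in one orbit, while the eigenvalues of $\pi(\gamma(t))=\diag(\cos^2t,\sin^2t,0)$ separate the orbits with $0\le t\le\frac\pi4$. The second singular orbit thus consists of all $q$ for which $\pi(q)$ has eigenvalues $\frac12,\frac12,0$. The spectral idempotent of the eigenvalue $0$ fibres it over $\Q P^2$, and the fibre over $e_3$ is a sphere in $\Q^\perp\subset\Ca_{12}$. This orbit has dimension $8+3$, so the other multiplicity is~$4$.

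\subsubsection{Cohomogeneity two}
Realize $\Spin(7)\cdot\SO(2)$ and $\SU(4)\cdot\SU(2)$ with $W=W_\R$ and $W=W_\C$. Each of the five remaining groups $G$ then preserves a subspace $A\subset\J_\C$ containing $e_1,e_2,e_3$: the diagonal matrices, their sum with $W_\K$, or $\J_\K$. Consider
\[
\Sigma=\{\xi\xi^*\mid\xi=(a,\,bj,\,cl)^t,\ \ a,b,c\in\R,\ \ a^2+b^2+c^2=1\}.
\]
It is the image of $\R P^2$ under the unitary matrix $\diag(1,j,l)$ over the quaternion algebra generated by $j$ and $l$. So it is a totally geodesic real projective plane.

The tangent vectors to $\Sigma$ at $e_i$ are off-diagonal matrices whose entries are multiples of $j$, $l$ and $jl$. They are orthogonal to $A$, and hence to the orbit $Ge_i\subset A$. For $X\in\Lg$, the part of $X$ tangent to $\Sigma$ is thus a Killing field of $\R P^2$ with three zeros. A nonzero Killing field of $\R P^2$ has only one. Therefore $\Sigma$ is everywhere orthogonal to the orbits.

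We next describe the slice representation at $e_1$. For $\Spin(8)$ its orbits are products of spheres, by~(F3). For the other groups, $W_\K$ generates the algebra of $2\times2$ matrices over $\K=\R$ or $\C$. So the slice is $\K^2\otimes_\K\K^n$, with $\Spin(W_\K)=\SO(2)$ or $\SU(2)$ acting on the first factor. The commuting factor of $G$ acts on $\K^n$ as
\[
(\Spin(7),\R^8),\qquad(\SU(4),\C^4),\qquad(\G,\R^7),\qquad(\SU(3),\C^3).
\]
Each of these is transitive on orthonormal $2$-frames. Also $G_{e_1}$ normalizes $W_\K$, and so preserves the singular values of $2\times n$ matrices. Hence the orbits in the slice are the level sets of the two singular values.

In all five cases the slice has cohomogeneity two. The unit circle of $T_{e_1}\Sigma$ is a normal geodesic for the action on its unit sphere, so $T_{e_1}\Sigma$ meets every orbit in the slice. Applying $\exp_{e_1}$, we see that $\Sigma$ meets every orbit in $M$. So $\Sigma$ is a section.

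The singular points of $\Sigma$ form a union of lines, the mirrors of reflections induced by $G$. Those through $e_1$ can be read off from the slice. For $\Spin(8)$ they are $b=0$ and $c=0$, each of multiplicity~$7$. In the other cases put $d=\dim_\R\K$. The lines $b=0$ and $c=0$ are tangent to $E_\mp(e_2-e_3)$, so they correspond to matrices of rank one. Their bisectors $b=\pm c$ correspond to matrices with equal singular values. The orbits of these two kinds of matrices have dimensions $dn+d-1$ and $2dn-d-2$, against $2dn-2$ for generic matrices. The multiplicities $(dn-d-1,\,d)$ are therefore
\[
(6,1),\qquad(5,2),\qquad(5,1),\qquad(3,2),
\]
in the order of the previous display.

If $G$ fixes $e_1$, then $\exp_{e_1}$ identifies an open ball equivariantly with the complement of the line with pole $e_1$. So the only further mirror is $a=0$, which lies in that line. There the generic orbit dimension drops from $14$ to $7$. This gives the types $\mathsf A_1\times\mathsf A_1\times\mathsf A_1$ and $\mathsf A_1\times\mathsf C_2$ with the stated multiplicities.

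If $G=L_\K\cdot Z_\K$, then the description at $e_1$ applies equally at $e_2$ and $e_3$. We obtain the nine mirrors of type $\mathsf C_3$, with multiplicities $1,1,5$ for $\K=\R$ and $2,2,3$ for $\K=\C$. There are no others. Indeed, the orthogonal projection of $\xi\xi^*$ to $A$ is $\diag(a^2,b^2,c^2)$, and its eigenvalues are $G$-invariants that separate the points of the chamber $a\ge b\ge c\ge0$. This completes the proof of Theorem~\ref{main}.\qed

\section{Addendum}\label{addendum}

We check that the rows marked $\dagger$ cannot be left out. Nontrivial polar actions on $\C P^m$ and $\Q P^m$, $m>1$, have totally real sections~\cite{PTh}, so their orbit spaces have curvature~$1$. The orbit spaces in Tables~1 and~2 have curvature~$4$, so none of these actions is polar.

The two rows of Table~2 have different cohomogeneities. Hence the action of $\SO(2)\times\SP(n)$ on $\Q P^{2n-1}$ has to be added to~\cite[Thm.~1.1(b)]{GK}. Its lift to the sphere is the second representation of Table~1, which descends along both Hopf fibrations.

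In Table~1, the marked row could only be orbit equivalent to the row above it, as the orbit spaces show. For the unmarked row, the preimages of the two sides of $S^2_{++}(\frac12)$ are the set $\ip xy=0$, which is not complex, and the Segre variety $x\wedge y=0$, of complex dimension $n$. For the marked row, one of the preimages is the quadric $y(x)=0$, of complex dimension $2n-2>n$. Isometries of $\C P^{2n-1}$ preserve complex subvarieties, so the two actions are not orbit equivalent. Thus \cite[Thm.~1.1(a)]{GK} is complete provided its fourth row is read with both complex structures. That one foliation of a sphere can have incongruent projections to $\C P^m$ is known from the isoparametric case~\cite{DV}.

\end{document}
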